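\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathsf K}
\newcommand{\nn}{\mathsf n}
\newcommand{\pp}{\mathbf p}
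\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Sharp Sampling Conditions for Non-parametric Estimation\\
of the L\'evy Kernel of Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A Harris recurrent Markovian It\^o semi-martingale in $\R^d$ is sampled at the times
$0,\Delta,\dots,n\Delta$, and the density of its L\'evy kernel is to be estimated at a point.
We show that the kernel estimator of Ueltzh\"ofer (2013), with suitable bandwidths, is
consistent whenever $\Delta\to0$ and $n\Delta\to\infty$. Its standardised version is
asymptotically normal without the Darling--Kac condition, and one bias condition replaces the
earlier restrictions on $\Delta$. For stationary processes with bounded drift and volatility
near the points concerned, we determine the minimax risk as a function of both $n\Delta$ and
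$\Delta$, in every dimension and for all smoothness indices. For isotropic smoothness $\alpha$,
it is of order $(n\Delta)^{-\alpha/(2\alpha+2d)}+\Delta^{\alpha/(\alpha+2)}$. The threshold
for $\Delta$ in our central limit theorem is therefore sharp in the minimax sense.
\end{abstract}

{\small\noindent
\emph{AMS Subject Classification}: Primary 62M05; secondary 62G07, 62C20, 60F05, 60J25\\
\emph{Keywords}: L\'evy kernel, Harris recurrence, null recurrence, central limit theorem,
minimax rate, aliasing}

%=====================================================================
\section{Introduction}

The jumps of a discretely observed process are not seen directly, and inference on them has to
account for whatever else happens between two observations. For L\'evy processes this effect
has been studied in detail; see, for instance, Kappus and Rei\ss\ \cite{KR} and Duval and
Mariucci \cite{DM}. Much less is known when the law of the jumps depends on the state.

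Let $X$ be a Harris recurrent Markov process in $\R^d$ which is an It\^o semi-martingale. From
the state $x$, jumps of size $y$ occur with intensity $f(x,y)\,\dd y$. The aim is to estimate
$f(x,y)$, for $y\ne0$, from $X_0,X_\Delta,\dots,X_{n\Delta}$. Drift and volatility are nuisance
parameters on which no smoothness is imposed. We write $T=n\Delta$, and $v_T$ for the order of
magnitude of the time spent near $x$ up to time $T$.

This problem was posed and studied by Ueltzh\"ofer \cite{U}, whose work is our starting point.
He introduced a kernel estimator and proved a central limit theorem for it. If $f$ has
smoothness $\alpha_1\ge2$ in $x$ and $\alpha_2\ge2$ in $y$, the error can be made of order
$v_T^{-s}$, where
\begin{equation}\label{eq:s}
 s=\frac{\alpha_1\alpha_2}{d(\alpha_1+\alpha_2)+2\alpha_1\alpha_2}.
\end{equation}
His theorem needs the condition of Darling and Kac \cite{DK}, so that $v$ must be regularly
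varying of some index $\delta>0$. It also needs $T^{1-\delta}\Delta\to0$ and five further
conditions on $\Delta$, most of which depend on the activity of the small jumps. Without the
Darling--Kac condition, only consistency is obtained, and only if $n\Delta^2\to0$.

We prove the central limit theorem under Harris recurrence alone (Theorem~\ref{t:CLT}). The
jump activity plays no role, and the horizon enters only through $v_T$. Put
$\alpha_\vee=\max(\alpha_1,\alpha_2)$ and $\alpha_\wedge=\min(\alpha_1,\alpha_2)$. At the
rate-optimal bandwidths, our condition on the sampling step reads
\begin{equation}\label{eq:thr}
 \Delta^{\alpha_\vee/(\alpha_\vee+2)}+\Delta^{\alpha_\wedge/2}=o(v_T^{-s}).
\end{equation}

One may hope that a better estimator would remove \eqref{eq:thr} altogether. This is not so.
Over a class of stationary processes defined by local bounds, and for all $\alpha_1,\alpha_2>0$,
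we show that the minimax risk is of the exact order
\begin{equation}\label{eq:psi}
 \psi(T,\Delta)=T^{-s}+\Delta^{\alpha_\vee/(\alpha_\vee+2)}+\Delta^{\alpha_\wedge/2}
\end{equation}
(Theorem~\ref{t:mm}). There is no logarithmic gap, and no relation between $T$ and $\Delta$ is
assumed. The last two terms come from aliasing: the small jumps may follow a clock of period
$\Delta$ whose phase is stored in the fine digits of the state, where no sample of a given size
can read it.

Regeneration methods for kernel estimators of null recurrent chains go back to Karlsen and
Tj{\o}stheim \cite{KT}, who assume regular variation. We use the splitting of Nummelin \cite{N}
as they do, but for a skeleton chain which changes with $n$. The asymptotic independence of
the estimation error and the occupation time is obtained in \cite{U} by a method of H\"opfner,
Jacod and Ladelli \cite{HJL}; here it follows from a renewal equation. For a fixed additive
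functional of a Harris chain, see Chen \cite{C1,C2}. Aliasing as an obstacle to identification
is classical (Phillips \cite{Ph}), and so is the use of mixtures in lower bounds (Tsybakov
\cite[Chapter~2]{Ts}). Jacod and Rei\ss\ \cite{JR} showed that jumps about which only a bound
is known slow down the estimation of the volatility. Our lower bound is in the same spirit,
with a different construction.

Other non-parametric work on Markov processes with jumps includes Bandi and Nguyen \cite{BN}
and Park and Wang \cite{PW} on jump diffusions which need not be stationary, and Mies \cite{M}
on the drift and the state-dependent jump activity in a stationary setting with smooth
coefficients. For the density $f$ in the present generality, we know of no improvement on
\cite{U} and of no earlier lower bound in terms of $\Delta$.

Section~\ref{s:2} contains the assumptions, the estimator and the limit theorems.
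Section~\ref{s:3} contains the minimax theorem. The proofs are given in Sections~\ref{s:4}
and~\ref{s:5}, apart from two technical lemmata which are deferred to Appendix~\ref{s:A}.
Numbered references to \cite{U} follow its arXiv version.

%=====================================================================
\section{Estimation of the L\'evy kernel under Harris recurrence}\label{s:2}

\subsection{Preliminaries and assumptions}

Let $X$ be a c\`adl\`ag strong Markov process on $E=\R^d$ with laws $\P^u$, semi-group $(P_t)$
and natural filtration $(\F_t)$; put $\F=\bigvee_t\F_t$. We suppose that $X$ is an It\^o
semi-martingale under every $\P^u$, with drift $b$, diffusion matrix $c$ and L\'evy kernel
$F(u,\dd w)=f(u,w)\,\dd w$. For $h\in\mathcal C^2_b$, the process
$h(X_t)-\int_0^t\A h(X_{t'})\,\dd t'$ is then a local martingale, where
\[
 \A h(u)=b(u)^\top\nabla h(u)+\tfrac12\operatorname{tr}\big(c(u)\nabla^2h(u)\big)
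 +\int\big(h(u+w)-h(u)-w^\top\nabla h(u)\one_{|w|\le1}\big)F(u,\dd w).
\]
We write $Fg(u)=\int F(u,\dd w)g(w)$, and $\tilde f(u,z)=f(u,z-u)$ for the intensity of jumps
from $u$ to $z$. The observations are $Y_k=X_{k\Delta}$, $0\le k\le n$. For $\alpha>0$, the
norm $\|h\|_\alpha$ is the largest of the supremum norms of the derivatives of $h$ up to order
$\lceil\alpha\rceil-1$ and of the H\"older constants, of exponent
$\alpha+1-\lceil\alpha\rceil$, of the highest ones.

Fix $(x,y)$ with $y\neq0$. For $0<r\le1\wedge(|y|/8)$, put
\[
 U=B_r(x),\qquad U'=B_r(x+y),\qquad r_*=r/(2d+4).
\]

\begin{assumption}\label{a:loc}
For some such $r$, some $K<\infty$ and some $a\in(0,2]$:
\begin{enumerate}
\item $|b|+|c|\le K$ on $U\cup U'$, and there is a measure $\bar F$ with
$\int(1\wedge|w|^2)\bar F(\dd w)\le K$ and $F(u,\cdot)\le\bar F$ for all $u\in U\cup U'$;
\item $\tilde f(u,z)\le K$ whenever $z\in U'$ and $|z-u|\ge r_*$;
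\item $\|f\|_a\le K$ on $U\times B_{2r}(y)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:H}
$X$ is Harris recurrent: it has a non-zero $\sigma$-finite invariant measure $\mu$, and
$\mu(A)>0$ implies $\int_0^\infty\one_A(X_t)\,\dd t=\infty$ almost surely under every $\P^u$.
\end{assumption}

\begin{assumption}\label{a:pos}
There is a number $\mu'(x)\in(0,\infty)$ such that
$\eta^{-d}\int h((u-x)/\eta)\,\mu(\dd u)\to\mu'(x)\int h$ as $\eta\to0$, for every continuous
$h$ with compact support. For some $y'\ne0$, the density $f$ is bounded away from zero near
$(x,y')$.
\end{assumption}

These three assumptions follow from Assumptions 2.1--2.3 of \cite{U} at every point with
$\mu'(x)>0$ and $F(x,E)>0$, that is, at every point considered there. The next one serves only
to bound the smoothing bias.

\begin{assumption}\label{a:sm}
For some $\alpha_1,\alpha_2>0$, Assumption~\ref{a:loc} holds with $a=\alpha_\wedge\wedge2$.
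Moreover, $\|f(\cdot,w)\|_{\alpha_1}\le K$ on $U$ and $\|f(u,\cdot)\|_{\alpha_2}\le K$ on
$B_{2r}(y)$, for all $w\in B_{2r}(y)$ and $u\in U$.
\end{assumption}

We say that the \emph{design is smooth} if $\mu$ has a density $\mu'$ on $U$ with
$\|\mu'\|_2\le K$. Our limit theorems do not require this, but they improve when it holds.

Fix a bounded $h_0\ge0$ with $\mu(h_0)=1$, and put $H_t=\int_0^th_0(X_{t'})\,\dd t'$. By the
ratio limit theorem \cite{ADR}, under any initial law and for every bounded $\mu$-integrable $h$,
\begin{equation}\label{eq:ratio}
 H_t^{-1}\int_0^th(X_{t'})\,\dd t'\to\mu(h)\quad\text{almost surely}.
\end{equation}
Let $v$ be a \emph{deterministic equivalent}, that is, a function such that $H_t/v_t$ and
$v_t/H_t$ are tight as $t\to\infty$. Such a function exists; see \cite{C1,LL} and the remark
after Lemma~\ref{l:split}. In the positive recurrent case one may take $v_t=t$.

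\subsection{The estimator}

Let $g_1,g_2$ be $\mathcal C^2$-functions with integral one which vanish outside the unit ball.
We call $g_2$ \emph{of order $\alpha_2$} if its moments of all degrees $j$ with $0<j<\alpha_2$
vanish. For any function $g$, put $g^{\eta,x}(u)=\eta^{-d}g((u-x)/\eta)$. Given bandwidths
$\eta_1,\eta_2$, we abbreviate
\[
 g_1^\eta=g_1^{\eta_1,x},\qquad g_2^\eta=g_2^{\eta_2,y},\qquad[\eta]=\eta_1^d\eta_2^d .
\]
Let $\pp$ be the vector of the monomials of degree at most $\ell\ge0$, and $\ee$ the unit
vector which selects the constant one. Put $\pp_\eta(u)=\pp((u-x)/\eta_1)$. We suppose that
$\Gamma=\int\pp\pp^\top g_1$ is invertible, as is the case if $\ell=0$ or $g_1\ge0$.

\begin{definition}
With $\hat\Gamma_n=\Delta\sum_{k=1}^n(\pp_\eta\pp_\eta^\top g_1^\eta)(Y_{k-1})$, the estimator
of $f(x,y)$ is
\[
 \hat f_n(x,y)=\ee^\top\hat\Gamma_n^{-1}\sum_{k=1}^n(\pp_\eta g_1^\eta)(Y_{k-1})\,
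 g_2^\eta(Y_k-Y_{k-1}),
\]
or zero if $\hat\Gamma_n$ is singular.
\end{definition}

For $\ell=0$ this is the estimator of \cite{U}, as soon as the denominator is positive. For
$\ell\ge1$ it is the usual local polynomial variant \cite{FG}. Its deterministic counterpart is
\[
 \bar f^\eta(x,y)=\ee^\top\theta_\eta,\qquad
 \theta_\eta=\Gamma_\eta^{-1}\mu(\pp_\eta g_1^\eta\,Fg_2^\eta),\qquad
 \Gamma_\eta=\mu(\pp_\eta\pp_\eta^\top g_1^\eta),
\]
which does not depend on $\Delta$. The equivalent kernel is $g_*=\ee^\top\Gamma^{-1}\pp\,g_1$;
for $\ell=0$ it equals $g_1$.

\subsection{Consistency and central limit theorem}

The step $\Delta$ and the bandwidths depend on $n$, and $T=n\Delta\to\infty$. The effect of
discretisation is measured by
\[
 D_n=\Delta^{a/2}+\frac{\Delta}{\bar\eta^{\,2}},\qquad
 \bar\eta=\begin{cases}\eta_1\vee\eta_2&\text{if the design is smooth,}\\
 \eta_2&\text{otherwise.}\end{cases}
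\]
We use the conditions
\begin{gather}
 \eta_1\to0,\quad\eta_2\to0,\quad v_T[\eta]\to\infty,\quad\Delta\le\eta_2^2;\label{eq:c1}\\
 v_T[\eta]\,D_n^2\to0.\label{eq:c2}
\end{gather}

\begin{theorem}\label{t:LLN}
Let Assumptions~\ref{a:loc}--\ref{a:pos} and \eqref{eq:c1} hold. Then
$\bar f^\eta(x,y)\to f(x,y)$ and, under any initial law,
\[
 \hat f_n(x,y)-\bar f^\eta(x,y)=O_P\big((v_T[\eta])^{-1/2}+D_n\big).
\]
If Assumption~\ref{a:sm} holds as well, $\ell\ge\lceil\alpha_1\rceil-1$, and $g_2$ is of order
$\alpha_2$, then
\begin{equation}\label{eq:bias}
 |\bar f^\eta(x,y)-f(x,y)|\le C(\eta_1^{\alpha_1}+\eta_2^{\alpha_2}).
\end{equation}
\end{theorem}

In particular, for every sampling scheme with $\Delta\to0$ and $n\Delta\to\infty$, the
estimator is consistent if $\eta_1=\eta_2$ tends to zero slowly enough.

In the next theorem, $a$ is an exponent common to all the points, and the design counts as
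smooth if it is smooth at each of them.

\begin{theorem}\label{t:CLT}
Let Assumption~\ref{a:H} hold, and let Assumptions~\ref{a:loc} and~\ref{a:pos} hold at each of
finitely many distinct points $(x_i,y_i)$, $i\in I$. Suppose \eqref{eq:c1} and \eqref{eq:c2}.
Then, under any initial law,
\[
 Z_n:=\Big(\sqrt{H_T[\eta]}\,\big(\hat f_n-\bar f^\eta\big)(x_i,y_i)\Big)_{i\in I}
 \longrightarrow Z:=(\sigma_iV_i)_{i\in I}\quad\text{stably in law},
\]
where the $V_i$ are independent standard normal variables, independent of $\F$, and
\[
 \sigma_i^2=\frac{f(x_i,y_i)}{\mu'(x_i)}\int g_*^2\int g_2^2 .
\]
More precisely, for every bounded $\F$-measurable $W$ and all bounded continuous
$\varphi_1,\varphi_2$,
\begin{equation}\label{eq:joint}
 \E\big[W\varphi_1(H_T/v_T)\varphi_2(Z_n)\big]
 -\E\big[W\varphi_1(H_T/v_T)\big]\,\E\varphi_2(Z)\to0 .
\end{equation}
\end{theorem}

The normalisation can be computed from the data, which yields confidence intervals.

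\begin{corollary}\label{c:CLT}
In Theorem~\ref{t:CLT}, suppose that $f(x_i,y_i)>0$ for all $i$. Then
\[
 \left(\sqrt{\frac{[\eta]\,\Delta\sum_{k=1}^ng_1^{\eta_1,x_i}(Y_{k-1})}
 {\hat f_n(x_i,y_i)\int g_*^2\int g_2^2}}\;
 \big(\hat f_n-\bar f^\eta\big)(x_i,y_i)\right)_{i\in I}\longrightarrow(V_i)_{i\in I}
 \quad\text{stably in law}.
\]
If \eqref{eq:bias} holds at every point and
$v_T[\eta](\eta_1^{2\alpha_1}+\eta_2^{2\alpha_2})\to0$, then $\bar f^\eta$ may be replaced
by $f$.
\end{corollary}

\begin{remark}
Theorem~\ref{t:CLT} contains Theorem 2.10 of \cite{U}. There $f$ is of class $\mathcal C^2$, so
that $a=2$, and the conditions (2.7) and (2.9) of that paper imply \eqref{eq:c1} and
\eqref{eq:c2}. Under the Darling--Kac condition, $H_T/v_T$ converges stably to a
Mittag-Leffler variable $L_1$ \cite[Section~4.4]{U}. Hence \eqref{eq:joint} gives the limit
$\sigma_iV_i/\sqrt{L_1}$ when $H_T$ is replaced by $v_T$ in the normalisation. For $\ell=0$ our
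centring is the same as in \cite{U}, so the expansion of $\bar f^\eta-f$ given there applies
unchanged.
\end{remark}

The rate-optimal bandwidths are $\eta_i=v_T^{-s/\alpha_i}$, for which $\sqrt{v_T[\eta]}=v_T^s$.
Let Assumption~\ref{a:sm} hold, and suppose that $\alpha_1\le\alpha_2$ or that the design is
smooth; one of the two is always true under the assumptions of \cite{U}. Then
$\bar\eta=v_T^{-s/\alpha_\vee}$, and \eqref{eq:c1} and \eqref{eq:c2} together are equivalent
to \eqref{eq:thr}.

\begin{example}
Let $\alpha_1=\alpha_2=2$ and take the rate-optimal bandwidths. If $d=1$ and $v_t=\sqrt t$, as
for Brownian motion, then \cite{U} requires at least $\Delta=O(T^{-5/6})$, whereas
\eqref{eq:thr} reads $\Delta=o(T^{-1/3})$. If $d=2$ and $v_t=\log t$, as for planar Brownian
motion, then the central limit theorem of \cite{U} does not apply at all, whereas ours holds
for $\Delta=o((\log T)^{-1/2})$.
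\end{example}

%=====================================================================
\section{The minimax risk}\label{s:3}

\subsection{The class of processes}

Fix $(x,y)$, $r$ and $\alpha_1,\alpha_2>0$. We write $\|\cdot\|_{\rm TV}$ for the total
variation distance, with values in $[0,1]$.

\begin{definition}
$\X(K)$ is the class of processes which satisfy Assumptions~\ref{a:loc} and~\ref{a:sm} with
the constants $r$ and $K$, and which have an invariant probability $\mu$ such that
\begin{enumerate}
\item $\mu$ has a density on $U$ with $\|\mu'\|_2\le K$ and $\mu'(x)\ge1/K$;
\item $\sup_u\|P_t(u,\cdot)-\mu\|_{\rm TV}\le Ke^{-t/K}$ for all $t\ge0$.
\end{enumerate}
\end{definition}

The measure $\bar F$ in Assumption~\ref{a:loc} may depend on the process.

\subsection{Matching upper and lower bounds}

Recall $\psi$ from \eqref{eq:psi}.

\begin{theorem}\label{t:mm}
There is a $K_0$ such that, for every $K\ge K_0$, there are constants $c_0,C_0,\Delta_0>0$
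with
\[
 c_0\,\psi(n\Delta,\Delta)\le\inf_{\check f}\ \sup_{X\in\X(K)}\E^\mu\big|\check f-f(x,y)\big|
 \le C_0\,\psi(n\Delta,\Delta)
\]
for all $\Delta\le\Delta_0$ and $n\ge1/\Delta$. The infimum is over all measurable functions
$\check f$ of $X_0,X_\Delta,\dots,X_{n\Delta}$. The upper bound is attained by $\hat f_n(x,y)$
truncated to $[0,K]$, with $\eta_i=\psi^{1/\alpha_i}$, $\ell=\lceil\alpha_1\rceil-1$ and $g_2$
of order $\alpha_2$.
\end{theorem}

Thus the rate $T^{-s}$ can be attained on $\X(K)$ if, and only if, the left-hand side of
\eqref{eq:thr} is $O(T^{-s})$. The central limit theorem holds as soon as it is $o(T^{-s})$.
The third term of $\psi$ is dominated by the second one if $\alpha_\wedge\ge2$ or if
$\alpha_1=\alpha_2$. For fixed $\Delta$, the minimax risk does not tend to zero as $n\to\infty$.

\begin{remark}
The lower bound is uniform over a stationary class. It does not say that \eqref{eq:thr} is
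necessary for each individual process, and it does not apply to classes in which all
characteristics obey a common smoothness bound. We do not treat the data-driven choice of the
bandwidths.
\end{remark}

%=====================================================================
\section{Proofs for Section~\ref{s:2}}\label{s:4}

In Section~\ref{s:41} we bound the discretisation error. In Section~\ref{s:42} we cut the
observed chain into independent cycles, with estimates that are uniform in $\Delta$.
Section~\ref{s:43} provides the limit theorem which takes the place of the Darling--Kac
condition. The last two subsections conclude. The constants $C$ and $c_1>0$ may change from
line to line, but they do not depend on $n$, $\Delta$ or the bandwidths.

\subsection{Small-time estimates}\label{s:41}

Here only Assumption~\ref{a:loc} is used, and the constants depend on the process only through
$r$, $K$ and $a$. On $U$ we have $|\A h|\le C\max_{j\le2}\|\nabla^jh\|_\infty$. Let
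$B\subset\tilde B\subset U$ be concentric balls with different radii, and $\sigma$ the exit
time from $\tilde B$. Dynkin's formula for a function which vanishes on $B$ and equals one
outside $\tilde B$ gives
\begin{equation}\label{eq:exit}
 \sup_{u\in B}\P^u(\sigma\le t)\le Ct .
\end{equation}
The motion after a jump into $U'$ is controlled by the following lemma, proved in
Appendix~\ref{s:A}.

\begin{lemma}\label{l:bar}
Let $z_0\in B_{r/8}(x+y)$ and $0<\rho\le r_*$. There is a function $\Psi\ge0$ which vanishes
outside $U'$, with $\int\Psi\le C\rho^d$, such that every $h\in\mathcal C^2$ vanishing outside
$B_\rho(z_0)$ satisfies
\[
 |P_th-h|\le Ct\,\|\nabla^2h\|_\infty\,(\Psi+\rho^{d+2})\quad\text{on $E$, for all $t\le\rho^2$.}
\]
\end{lemma}

Put $F_\Delta g(u)=\Delta^{-1}\E^ug(X_\Delta-u)$.

\begin{proposition}\label{p:small}
Let $g\in\mathcal C^2$ vanish outside the unit ball, and let $\eta_1,\eta_2\le r_*/2$ and
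$\Delta\le\eta_2^2$.
\begin{enumerate}
\item On $B_{\eta_1}(x)$ we have
$|(F_\Delta-F)g^{\eta_2,y}|\le C(\Delta^{a/2}+\Delta/\eta_2^2)$.
\item Let $\eta_2\le\eta_1$, and let $\omega$ be a function with Lipschitz gradient which
vanishes outside $B_{\eta_1}(x)$ and satisfies $\|\nabla^j\omega\|_\infty\le C\eta_1^{-d-j}$
for $j\le2$. Then
\[
 \Big|\int\omega(u)\,(F_\Delta-F)g^{\eta_2,y}(u)\,\dd u\Big|\le C(\Delta^{a/2}+\Delta/\eta_1^2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in B_{\eta_1}(x)$ and $h_u(z)=g^{\eta_2,y}(z-u)$. By Lemma~\ref{l:bar} with $z_0=u+y$
and $\rho=\eta_2$, we have, for $t\le\Delta$,
\begin{equation}\label{eq:hu}
 \sup_{z\notin U'}|P_th_u(z)|\le Ct,\qquad
 \int_{U'}|P_th_u-h_u|\le Ct/\eta_2^2,\qquad\int_{U'}|P_th_u|\le C.
\end{equation}
Let $\sigma$ be the exit time from $B_{r/2}(x)$. As $h_u$ vanishes on that ball,
$P_\Delta h_u(u)=\E^u[P_{\Delta-\sigma}h_u(X_\sigma);\sigma\le\Delta]$. By \eqref{eq:exit} and
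\eqref{eq:hu}, the event $\{X_\sigma\notin U'\}$ contributes $O(\Delta^2)$. On its complement,
$\sigma$ is a jump time. The compensation formula therefore gives
\begin{equation}\label{eq:comp}
 P_\Delta h_u(u)=\int_0^\Delta\dd t\int_{U'}\dd z\;
 \E^u\big[\tilde f(X_t,z);t<\sigma\big]\,P_{\Delta-t}h_u(z)+O(\Delta^2).
\end{equation}

For $z\in U'$, the function $\tilde f(\cdot,z)$ has bounded $a$-norm on $U$. Convolve it with an
even mollifier of width $\sqrt\Delta$, and multiply by a fixed smooth cut-off which equals one
on $B_{r/2}(x)$ and vanishes outside $B_{3r/4}(x)$. The result $f^\flat(\cdot,z)$ satisfies
\[
 |f^\flat-\tilde f|\le C\Delta^{a/2}\ \text{ on }B_{r/2}(x),\qquad
 \|\nabla_u^jf^\flat\|_\infty\le C(1+\Delta^{(a-j)/2})\quad(j\le2).
\]
By Dynkin's formula up to $t\wedge\sigma$ and by \eqref{eq:exit}, the expectation in
\eqref{eq:comp} equals $f^\flat(u,z)+O(\Delta^{a/2})$, uniformly in $z$. Likewise,
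$Fg^{\eta_2,y}(u)=\int_{U'}f^\flat(u,z)h_u(z)\,\dd z+O(\Delta^{a/2})$. With the last bound in
\eqref{eq:hu}, we obtain
\begin{equation}\label{eq:main}
 (F_\Delta-F)g^{\eta_2,y}(u)=\frac1\Delta\int_0^\Delta\dd t\int_{U'}
 f^\flat(u,z)\,(P_th_u-h_u)(z)\,\dd z+O(\Delta^{a/2}).
\end{equation}
Now (i) follows from the second bound in \eqref{eq:hu}.

For (ii), put $\Phi_z=\int\omega(u)f^\flat(u,z)h_u\,\dd u$. This is the convolution of
$\omega f^\flat(\cdot,z)$ with $g^{\eta_2,y}$. It vanishes outside $B_{2\eta_1}(x+y)$. Since
$\eta_1^{-1}\Delta^{(a-1)/2}\le\eta_1^{-2}+\Delta^{a/2-1}$, we have
\[
 \|\nabla^2\Phi_z\|_\infty\le C\eta_1^{-d}(\eta_1^{-2}+\Delta^{a/2-1}).
\]
Integration of \eqref{eq:main} against $\omega$ turns the inner integral into
$\int_{U'}(P_t\Phi_z-\Phi_z)(z)\,\dd z$. Lemma~\ref{l:bar}, with $z_0=x+y$ and $\rho=2\eta_1$,
provides one function $\Psi$ for all $z$. It bounds this integral by
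$C\Delta(\eta_1^{-2}+\Delta^{a/2-1})$.
\end{proof}

Let $g,\tilde g\in\mathcal C^2$ vanish outside the unit ball, and suppose that
$\mu(B_{\eta_1}(x))\le C\eta_1^d$. Use (ii) with $\omega=\tilde g^{\eta_1,x}\mu'$ if the design
is smooth and $\eta_2\le\eta_1$, and (i) otherwise. This gives
\begin{equation}\label{eq:avg}
 \big|\mu\big(\tilde g^{\eta_1,x}\,(F_\Delta-F)g^{\eta_2,y}\big)\big|\le CD_n .
\end{equation}
Part (i) also shows that $F_\Delta g^{\eta_2,y}$ is bounded on $B_{\eta_1}(x)$. Applied to a
bump function and the bandwidth $2\eta_2$, it yields
\begin{equation}\label{eq:hit}
 \P^u\big(X_\Delta-u\in B_{\eta_2}(y)\big)\le C\Delta\eta_2^d\qquad(u\in B_{\eta_1}(x)).
\end{equation}

\subsection{The split chain}\label{s:42}

We work under the assumptions of Theorem~\ref{t:CLT} on the process, with
$I=\{1,2,\dots,|I|\}$. By Assumption~\ref{a:pos}, there are $\kappa>0$, small radii $r_i$ and
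open balls $B_i'$ such that
\[
 \tilde f\ge\kappa\quad\text{on }B_{2r_i}(x_i)\times B_i'.
\]
We choose $B_i'$ at positive distance from $B_{2r_i}(x_i)$ and from all the points $x_j+y_j$.
Put $O_i=B_{r_i}(x_i)$ and $O=\bigcup_iO_i$. We may assume that $\mu(B_{2r_1}(x_1))<\infty$
and $\mu(\partial O_1)=0$.

By \eqref{eq:exit}, there is a $t_1>0$ such that $X$, started in $O_i$, stays in
$B_{2r_i}(x_i)$ up to time $t_1$ with probability at least $1/2$. As in \eqref{eq:comp}, it
follows that
\begin{equation}\label{eq:low}
 P_t(u,A)\ge\frac\kappa2\int_0^{t\wedge t_1}\dd t'\int_{B_i'}P_{t-t'}(z,A)\,\dd z\qquad(u\in O_i).
\end{equation}
Take $i=1$ and $t=\Delta$, and restrict the right-hand side to $B_1'$. By right-continuity of
the paths, its mass is asymptotically $\kappa|B_1'|\Delta/2$. So there is a $\kappa_0>0$ such
that, for all small $\Delta$,
\begin{equation}\label{eq:minor}
 P_\Delta(u,\cdot)\ge\kappa_0\Delta\,\one_{O_1}(u)\,\nu,
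\end{equation}
where $\nu=\nu_\Delta$ is a probability on $B_1'$.

We split the chain $(Y_k)$ according to \eqref{eq:minor} \cite[Section~4.4]{N}. On an extension
of the probability space, and independently for different $k$ given $X$, we declare step $k$ a
\emph{renewal} with probability
\[
 \kappa_0\Delta\,\one_{O_1}(Y_{k-1})\,\frac{\dd\nu}{\dd P_\Delta(Y_{k-1},\cdot)}(Y_k).
\]
Given the past up to step $k-1$, a renewal then has probability
$\kappa_0\Delta\one_{O_1}(Y_{k-1})$. At a renewal, $Y_k$ has law $\nu$ independently of that
past. Let $\tau$ be the first renewal, and put $\varrho=\kappa_0\mu(O_1)$.

\begin{lemma}\label{l:split}
For all small $\Delta$, we have $\tau<\infty$ almost surely under every $\P^u$, and
\begin{gather}
 \sup_u\E^u\,\Delta\sum_{k=1}^\tau\one_O(Y_{k-1})\le C,\label{eq:occ}\\
 \E^\nu\sum_{k=1}^\tau\phi(Y_{k-1},Y_k)=\frac1{\varrho\Delta}\int\mu(\dd u)\,\E^u\phi(u,Y_1)
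 \qquad(\phi\ge0).\label{eq:kac}
\end{gather}
As $\Delta\to0$ and $T\to\infty$, the number of renewals among the first $n$ steps is
$(\varrho+o_P(1))H_T$.
\end{lemma}

\begin{proof}
We start with a general fact. Let $S_n$ be a sum of adapted variables with values in $[0,1]$,
and $\tilde S_n$ its compensator. The martingale with increments
$(1+\tilde S_k)^{-2/3}\{(S_k-\tilde S_k)-(S_{k-1}-\tilde S_{k-1})\}$ has variance at most
$\int_0^\infty(1+t)^{-4/3}\dd t=3$. By Doob's inequality and summation by parts,
\begin{equation}\label{eq:BC}
 \E\sup_n\frac{|S_n-\tilde S_n|^2}{(1+\tilde S_n)^{4/3}}\le48 .
\end{equation}

Let $O_-\subset O_1\subset O_+\subset B_{2r_1}(x_1)$ be concentric balls with different radii,
and let $0<\eps\le1/2$. By \eqref{eq:exit}, if $\Delta$ is small, then
$P_t\one_{O_1}\ge(1-\eps)\one_{O_-}$ and $P_t\one_{O_+}\ge(1-\eps)\one_{O_1}$ for $t\le\Delta$.
Write $\E_{k-1}$ for the conditional expectation given $\F_{(k-1)\Delta}$. Then
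\begin{equation}\label{eq:sand}
\begin{aligned}
 \E_{k-1}\,\Delta\one_{O_1}(Y_k)&\ge(1-\eps)\,\E_{k-1}\int_{(k-1)\Delta}^{k\Delta}\one_{O_-}(X_t)\,\dd t,\\
 (1-\eps)\Delta\one_{O_1}(Y_{k-1})&\le\E_{k-1}\int_{(k-1)\Delta}^{k\Delta}\one_{O_+}(X_t)\,\dd t .
\end{aligned}
\end{equation}
By Harris recurrence, \eqref{eq:BC} and the first inequality, the chain visits $O_1$ infinitely
often. By \eqref{eq:BC} again, there are infinitely many renewals. Both inequalities, together
with \eqref{eq:ratio} and \eqref{eq:BC}, give
\[
 (1-\eps)\mu(O_-)-o_P(1)\le\frac{\Delta}{H_T}\sum_{k=1}^n\one_{O_1}(Y_{k-1})
 \le\frac{\mu(O_+)}{1-\eps}+o_P(1).
\]
Let $\eps\to0$ and $O_\pm\to O_1$. One more application of \eqref{eq:BC} proves the last claim.

Next, fix $O_-$ and $\eps=1/2$. By \eqref{eq:low} and Harris recurrence, there is a $t_2$ with
$\E^u\int_0^{t_2}\one_{O_-}(X_t)\,\dd t\ge1$ for all $u\in O$. Put
$n_2=\lceil t_2/\Delta\rceil+1$. By \eqref{eq:sand}, the expected number of renewals in the
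first $n_2$ steps is at least $\kappa_0/2$. It is also at most
$(1+\kappa_0n_2\Delta)\P^u(\tau\le n_2)$. Hence $\P^u(\tau\le n_2)\ge c_1$ on $O$, uniformly in
$\Delta$. So the number of blocks of $n_2$ steps, each starting at a visit to $O$, which are
needed to cover all visits to $O$ before $\tau$ has mean at most $1/c_1$. This proves
\eqref{eq:occ}.

Finally, the chain $(Y_k)$ is Harris recurrent. Its $\sigma$-finite invariant measure is
therefore unique up to a constant, and it is given by
$A\mapsto\E^\nu\sum_{k\le\tau}\one_A(Y_{k-1})$ \cite[Section~5.2]{N}. This measure is thus a
multiple of $\mu$. The constant is determined by
$\E^\nu\sum_{k\le\tau}\kappa_0\Delta\one_{O_1}(Y_{k-1})=1$. As $\{k\le\tau\}$ is determined by
the first $k-1$ steps, \eqref{eq:kac} follows.
\end{proof}

\begin{remark}
For a fixed small $\Delta$, the same proof shows that the number of renewals up to step $n$
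and $H_{n\Delta}$ are of the same order. By Markov's inequality and Wald's identity for the
truncated cycle lengths, the former is of order $n/\E^\nu[\tau\wedge n]$ in probability. This
proves that a deterministic equivalent exists in our setting.
\end{remark}

The next lemma is the usual moment argument of Kac.

\begin{lemma}\label{l:mom}
Let $0\le\phi\le1$ satisfy $\E^u\phi(u,Y_1)\le\gamma\Delta\one_O(u)$ for some $\gamma\le C$.
Put $\phi_k=\phi(Y_{k-1},Y_k)$ and $S=\sum_{k\le\tau}\phi_k$. Then
\[
 \sup_u\E^uS\le C\gamma,\qquad
 \E^\nu\sum_{k<l\le\tau}\phi_k\phi_l\le C\gamma\,\E^\nu S,\qquad
 \E^\nu S^q\le C\,\E^\nu S\quad(q=2,3,4).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:occ}, and the second from the first and the Markov
property at step $k$. Moreover,
$S^q\le q\sum_{k\le\tau}\phi_k(1+\sum_{k<l\le\tau}\phi_l)^{q-1}$. By the Markov property and
induction on $q$, we get $\E^uS^q\le C\,\E^uS$ for every $u$.
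\end{proof}

\subsection{An auxiliary limit theorem}\label{s:43}

The following result makes no assumption on the law of the cycle lengths, nor on their
dependence with the summands.

\begin{theorem}\label{t:ren}
For each $n$, let $(\tau_j,\Xi_j)_{j\ge1}$ be i.i.d.\ with values in $\{1,2,\dots\}\times\R$.
Put $N(t)=\min\{j\ge0:\tau_1+\dots+\tau_j>t\}$. Suppose that $v=v(n)\to\infty$ and
\[
 v\,\E\Xi_1\to0,\qquad v\,\E\Xi_1^2\to\varsigma^2,\qquad v\,\E\Xi_1^4\to0 .
\]
Then, for every $\lambda>0$,
\[
 \sup_{t\in\mathbb Z}\Big|\E\exp\Big(\mathrm i\sum_{j\le N(t)}\Xi_j-\frac{\lambda N(t)}v\Big)
 -\E\exp\Big(-\Big(\lambda+\frac{\varsigma^2}2\Big)\frac{N(t)}v\Big)\Big|\to0 .
\]
\end{theorem}

\begin{proof}
Call the two expectations $A(t)$ and $B(t)$. Both equal one for $t<0$. Put
$\chi=\exp(\mathrm i\Xi_1-\lambda/v)$ and $\bar\chi=\exp(-(\lambda+\varsigma^2/2)/v)$. For
$t\ge0$ we have $A(t)=\E[\chi A(t-\tau_1)]$ and $B(t)=\bar\chi\,\E B(t-\tau_1)$. With
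$G=B(t-\tau_1)-B(t)$, therefore,
\[
 (A-B)(t)=\E\big[\chi\,(A-B)(t-\tau_1)\big]+B(t)\,\E[\chi-\bar\chi]+\E\big[(\chi-\bar\chi)G\big].
\]
By Taylor's formula, $\E[\chi-\bar\chi]=o(1/v)$ and $\E|\chi-\bar\chi|^4=o(1/v)$. Since $B$ is
non-increasing, $0\le G\le1$. Moreover, $\E G=B(t)(1/\bar\chi-1)=O(1/v)$. H\"older's inequality
bounds the last term by $(\E|\chi-\bar\chi|^4)^{1/4}(\E G)^{3/4}=o(1/v)$, uniformly in $t$.
Hence $\sup|A-B|\le e^{-\lambda/v}\sup|A-B|+o(1/v)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:LLN}}\label{s:44}

By Assumption~\ref{a:pos}, $\Gamma_\eta\to\mu'(x)\Gamma$ and $\mu(B_{\eta_1}(x))\le C\eta_1^d$.
Hence $\theta_\eta$ is bounded. The linear map
$h\mapsto\ee^\top\Gamma_\eta^{-1}\mu(\pp_\eta g_1^\eta h)$ is bounded for the supremum norm on
$B_{\eta_1}(x)$, and it sends each polynomial of degree at most $\ell$ to its value at $x$. On
that ball, $Fg_2^\eta\to f(x,y)$ uniformly; thus $\bar f^\eta(x,y)\to f(x,y)$. Under the
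additional hypotheses, $Fg_2^\eta$ differs from the Taylor polynomial of $f(\cdot,y)$ at $x$ by
$O(\eta_1^{\alpha_1}+\eta_2^{\alpha_2})$. This proves \eqref{eq:bias}.

If $\hat\Gamma_n$ is invertible, then
\begin{equation}\label{eq:dec}
 \hat f_n-\bar f^\eta=\ee^\top\hat\Gamma_n^{-1}\sum_{k=1}^n\xi_k,\qquad
 \xi_k=(\pp_\eta g_1^\eta)(Y_{k-1})\big\{g_2^\eta(Y_k-Y_{k-1})
 -\Delta\,\pp_\eta(Y_{k-1})^\top\theta_\eta\big\}.
\end{equation}
By the definition of $\theta_\eta$ and by \eqref{eq:avg},
\begin{equation}\label{eq:mean}
 \frac1\Delta\int\mu(\dd u)\,\E^u\xi_1=\mu\big(\pp_\eta g_1^\eta\,(F_\Delta-F)g_2^\eta\big)=O(D_n).
\end{equation}
With a view to Theorem~\ref{t:CLT}, we treat all the points $(x_i,y_i)$ at once. We write
$v=v_T$.

\emph{Cycles.} Fix $t_0\ge0$. Let $R_0<R_1<\cdots$ be the renewals after step $t_0/\Delta+1$.
Cycle $j\ge1$ consists of the steps $R_{j-1}<k\le R_j$. Put $N=\min\{j\ge0:R_j>n\}$. The
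expected number of renewals before $R_0$ is bounded. By Lemma~\ref{l:split}, therefore,
$N/H_T\to\varrho$ in probability; in particular, $N/v$ and $v/N$ are tight.

A renewal lands in $B_1'$, which is at positive distance from all $x_i+y_i$. For large $n$, the
product $g_1^\eta(Y_{k-1})g_2^\eta(Y_k-Y_{k-1})$ thus vanishes at renewals, and $\xi_{R_j}$ does
not depend on $Y_{R_j}$. The same holds for the functions $\phi$ below. Consequently, the cycle
lengths and cycle sums form an i.i.d.\ sequence which is independent of $\F_{t_0}$ and $R_0$.

Consider summands bounded in norm by $\phi_k$, with $\phi$ as in Lemma~\ref{l:mom}. Their sum
over $k\le n$ differs from their sum over the cycles $1,\dots,N$ by at most the sum of the
$\phi_k$ over $k\le R_0$ and over cycle $N$. The first part has bounded mean. For the second,
we use the fourth moment in Lemma~\ref{l:mom} and the tightness of $N/v$. The difference is
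therefore
\begin{equation}\label{eq:rem}
 O_P\big(1+(v\,\E^\nu S)^{1/4}\big).
\end{equation}

\emph{The matrix $\hat\Gamma_n$.} Its summands are bounded by $C\eta_1^{-d}\phi_k$ with
$\phi(u,z)=\Delta\one_{B_{\eta_1}(x_i)}(u)$. By \eqref{eq:kac} and Lemma~\ref{l:mom},
$\E^\nu S\le C\eta_1^d$, and a cycle sum has mean $\Gamma_\eta/\varrho$ and second moment
$O(\eta_1^{-d})$. Since $v\eta_1^d\to\infty$, Kolmogorov's inequality and \eqref{eq:rem} give
$\hat\Gamma_n=N\Gamma_\eta/\varrho+o_P(v)$. Hence
\begin{equation}\label{eq:Gam}
 \hat\Gamma_n/H_T\to\mu'(x_i)\Gamma\quad\text{in probability}.
\end{equation}

\emph{The numerator.} We have $|\xi_k|\le C[\eta]^{-1}\phi_k$ with
\begin{equation}\label{eq:phi}
 \phi(u,z)=\tfrac12\max_i\one_{B_{\eta_1}(x_i)}(u)
 \big\{\one_{B_{\eta_2}(y_i)}(z-u)+\Delta\eta_2^d\big\}.
\end{equation}
By \eqref{eq:hit} and \eqref{eq:kac}, Lemma~\ref{l:mom} applies with $\gamma=C\eta_2^d$, and
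$\E^\nu S\le C[\eta]$. So a cycle sum has second moment $O(1/[\eta])$. By \eqref{eq:kac} and
\eqref{eq:mean}, its mean is $O(D_n)$. Since $v[\eta]\to\infty$, \eqref{eq:rem} gives
\begin{equation}\label{eq:num}
 \sum_{k=1}^n\xi_k=\sum_{R_0<k\le R_N}\xi_k+o_P\big(\sqrt{v/[\eta]}\big)
 =O_P\big(vD_n+\sqrt{v/[\eta]}\big),
\end{equation}
where the last step uses Kolmogorov's inequality. The theorem follows from \eqref{eq:dec},
\eqref{eq:Gam} and \eqref{eq:num}. \qed

\subsection{Proofs of Theorem~\ref{t:CLT} and Corollary~\ref{c:CLT}}

Let $\xi_k^i$ be the variable in \eqref{eq:dec} for the point $(x_i,y_i)$. Fix
$\vartheta\in\R^I$ and put
\[
 \xi_k^\vartheta=\sum_{i\in I}\frac{\vartheta_i}{\mu'(x_i)}\,\ee^\top\Gamma^{-1}\xi_k^i,\qquad
 \Xi_j=\sqrt{[\eta]/v}\sum_{R_{j-1}<k\le R_j}\xi_k^\vartheta .
\]
By \eqref{eq:c2}, \eqref{eq:dec}, \eqref{eq:Gam} and \eqref{eq:num},
\begin{equation}\label{eq:Z}
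 \vartheta^\top Z_n=\sqrt{v/H_T}\,\sum_{j\le N}\Xi_j+o_P(1).
\end{equation}
We check the hypotheses of Theorem~\ref{t:ren}. First,
$v\,\E\Xi_1=O(\sqrt{v[\eta]}\,D_n)\to0$. Second, by Lemma~\ref{l:mom} for the function
\eqref{eq:phi}, $v\,\E\Xi_1^4\le C/(v[\eta])\to0$. Third, by the same lemma, the products of
different steps contribute $O(\eta_2^d)$ to $v\,\E\Xi_1^2$. Thus \eqref{eq:kac} gives
\[
 v\,\E\Xi_1^2=\frac{[\eta]}{\varrho\Delta}\int\mu(\dd u)\,\E^u(\xi_1^\vartheta)^2+o(1).
\]
Expand the square. The terms which involve some $\theta_\eta$ contribute $O(\Delta\eta_2^d)$.
Among the others, those which belong to two different points vanish for large $n$, because the
supports are disjoint. There remains
\[
 \frac1\varrho\sum_{i\in I}\frac{\vartheta_i^2}{\mu'(x_i)^2}\,
 \mu\big((g_*^2)^{\eta_1,x_i}\,F_\Delta(g_2^2)^{\eta_2,y_i}\big).
\]
As $D_n\to0$, \eqref{eq:avg} allows us to replace $F_\Delta$ by $F$. Hence
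$v\,\E\Xi_1^2\to\varsigma^2:=\varrho^{-1}\sum_i\vartheta_i^2\sigma_i^2$.

Let $W$ be bounded and $\F_{t_0}$-measurable. The variables $(W,N/v,\sum_{j\le N}\Xi_j)$ are
tight. Let $(W',\Lambda,\Sigma)$ be their limit in law along a subsequence; then $\Lambda>0$.
We condition on $W$ and $R_0$, and apply Theorem~\ref{t:ren} to $(\beta\Xi_j)$ at $t=n-R_0$.
This gives
\[
 \E\big[h(W')e^{\mathrm i\beta\Sigma-\lambda\Lambda}\big]
 =\E\big[h(W')e^{-\beta^2\varsigma^2\Lambda/2-\lambda\Lambda}\big]
\]
for all $\beta\in\R$, $\lambda>0$ and bounded continuous $h$. So, given $(W',\Lambda)$, the
variable $\Sigma$ is centred normal with variance $\varsigma^2\Lambda$. Along the subsequence,
$H_T/v$ converges jointly to $\Lambda/\varrho$. By \eqref{eq:Z}, $\vartheta^\top Z_n$ converges
to $\sqrt{\varrho/\Lambda}\,\Sigma$. This variable is centred normal with variance
$\sum_i\vartheta_i^2\sigma_i^2$, and it is independent of $(W',\Lambda)$. As $\vartheta$ and
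the subsequence are arbitrary, \eqref{eq:joint} holds for $W$. The general case follows by
approximating $W$ in $L^1$ by $\E[W\mid\F_{t_0}]$. This proves Theorem~\ref{t:CLT}.

By \eqref{eq:Gam}, $H_T^{-1}\Delta\sum_kg_1^{\eta_1,x_i}(Y_{k-1})\to\mu'(x_i)$ in probability.
By Theorem~\ref{t:LLN}, $\hat f_n$ is consistent. Corollary~\ref{c:CLT} follows, its last
assertion by \eqref{eq:bias} and the tightness of $H_T/v_T$. \qed

%=====================================================================
\section{Proofs for Section~\ref{s:3}}\label{s:5}

The upper bound is proved in Section~\ref{s:51}. For the lower bound it suffices to treat the
three terms of $\psi$ separately. The first one is classical (Section~\ref{s:52}). In
Section~\ref{s:53} we show how a hidden variable can be stored in the state of a Markov
process. Sections~\ref{s:54} and~\ref{s:55} use this to obtain the two terms in $\Delta$.

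\subsection{The upper bound}\label{s:51}

All constants are uniform over $\X(K)$. The error of the truncated estimator is at most $K$, so
we may assume that $\psi$ is small. With $\eta_i=\psi^{1/\alpha_i}$, the definition of $\psi$
gives
\[
 \Delta\le\eta_2^2,\qquad D_n\le2\psi,\qquad(T[\eta])^{-1/2}\le\psi .
\]
Since $\Gamma_\eta=\mu'(x)\Gamma+O(\eta_1)$, the inverse of $\Gamma_\eta$ is bounded. Hence
\eqref{eq:bias}, \eqref{eq:dec} and \eqref{eq:mean} hold uniformly.

For bounded $h$ we have
$|\operatorname{Cov}(h(X_0),h(X_t))|\le2K e^{-t/K}\|h\|_\infty\,\mu(|h|)$, and so
\[
 \operatorname{Var}\Big(\Delta\sum_{k=1}^nh(Y_{k-1})\Big)\le CT\|h\|_\infty\,\mu(|h|).
\]
Applied to the entries of $\hat\Gamma_n$, this shows that $\|\hat\Gamma_n^{-1}\|\le C/T$
outside an event of probability at most $C/(T\eta_1^d)\le C\psi$. Next, let
$h(u)=\Delta^{-1}\E^u\xi_1$. Then $\|h\|_\infty\le C\eta_1^{-d}$, $\mu(|h|)\le C$ and
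$|\mu(h)|\le CD_n$. By \eqref{eq:hit}, the martingale $\sum_{k\le n}(\xi_k-\Delta h(Y_{k-1}))$
has second moment at most $CT/[\eta]$. Therefore
\[
 \E^\mu\Big|\sum_{k=1}^n\xi_k\Big|\le C\big(TD_n+\sqrt{T/[\eta]}\big)\le CT\psi .
\]
With \eqref{eq:dec} and \eqref{eq:bias}, this proves the upper bound. \qed

\subsection{The lower bound $T^{-s}$}\label{s:52}

We use Le Cam's two-point argument for mixtures. Suppose that, under two priors on $\X(K)$, the
value $f(x,y)$ equals the constants $f_0$ and $f_1$, respectively. If the two mixed laws of the
sample are at total variation distance at most $1/2$, then the minimax risk is at least
$|f_1-f_0|/4$.

A translation and a rotation change the constants by bounded factors only. So let $x=0$ and
$y=|y|e_1$, and write $u_1$ for the first coordinate of $u$. Fix a smooth positive probability
density $m$ which is constant on the cube $Q=[-3|y|,3|y|]^d$ and satisfies $|\nabla m|\le Cm$
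and $m(z)\le Ce^{-|z|}$. All our processes have $c=0$, a bounded total jump rate and
$\tilde f(u,z)\ge m(z)/4$. By coupling, they have a unique invariant probability and satisfy
$\|P_t(u,\cdot)-\mu\|_{\rm TV}\le e^{-t/4}$. Throughout, $\eps>0$ is a small fixed constant.

Let $\varphi_1,\varphi_2$ be smooth and supported in $B_{r/2}(0)$, with
$\varphi_1(0)=\varphi_2(0)=1$ and $\int\varphi_2=0$. Put $\eta_i=T^{-s/\alpha_i}$. Consider the
two pure jump processes with
\[
 \tilde f_j(u,z)=m(z)+j\,\eps T^{-s}\varphi_1(u/\eta_1)\,\varphi_2((z-u-y)/\eta_2),\qquad j=0,1.
\]
Each is a Markov chain with transition density $\tilde f_j$, run by a Poisson process of rate
one. The perturbation only affects jumps from $U$ to $U'$. So the invariant density is
$\int m(u)\tilde f_j(u,\cdot)\,\dd u$, which equals $m$ on $U$. Both processes belong to
$\X(K_0)$ for some $K_0$ which does not depend on $T$.

The stationary path on $[0,T]$ is generated by the jump times and by $1+T$ steps of the chain
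on average, the first of which produces $X_0$. Each step contributes at most
$C\eps^2T^{-2s}[\eta]=C\eps^2/T$ to the Kullback--Leibler divergence. By Pinsker's inequality,
the total variation distance is at most $1/2$ if $\eps$ is small. The risk is thus at least
$\eps T^{-s}/4$. \qed

\subsection{Hidden marks}\label{s:53}

Let $\T=\R/\mathbb Z$, identified with $[0,1)$. A \emph{marked process} has states
$(u,\zeta)\in E\times\T^2$. We call $u$ the position, $\zeta_1$ the \emph{type} and $\zeta_2$
the \emph{phase}. Between jumps, position and type are constant, and the phase advances with
speed $1/\Delta$. Jumps to $(z,\zeta')$ occur with intensity
$\K(u,\zeta;z,\zeta')\,\dd z\,\dd\zeta'$. We require the following:
\begin{enumerate}
\item $\K\ge m(z)/2$, and $\K/m(z)$ is bounded;
\item for some null set $\mathcal N\subset E\times\T$, the function $\K$ is continuous at
every point with $(u,\zeta_1)\notin\mathcal N$ and $(z,\zeta_1')\notin\mathcal N$;
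\item for $u\notin Q$, the function $\K$ depends on $z$ only.
\end{enumerate}
The process starts at a fixed position $u_0\notin Q$, with a uniform mark.

We now let the position carry the marks. For large $M$, choose frequencies
$\omega_1\in[M,2M]$ and $\omega_2\in[M^2,M^2+M]$, and put
\[
 \zeta(u)=(\omega_1u_1,\omega_2u_1)\bmod1,\qquad b_M=1/(M^2\Delta).
\]
The \emph{embedded process} is the Markov process on $E$ which moves with velocity $b_Me_1$
between its jumps, and whose jump intensity is
\begin{equation}\label{eq:emb}
 \tilde f(u,z)=\K\big(u,\zeta(u);z,\zeta(z)\big)+b_M\,\partial_1m(z).
\end{equation}
Its drift is $b(u)=b_Me_1+\int_{|w|\le1}wf(u,w)\,\dd w$. The last term in \eqref{eq:emb}
vanishes on $Q$; it will keep the invariant density equal to $m$ on $U$.

\begin{lemma}\label{l:hide}
Fix $\Delta$, $\K$ and a finite time interval. Let $\omega_1$ and $\omega_2$ be independent and
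uniform on their ranges, and start the embedded process $X$ at $u_0$. As $M\to\infty$, the
mixed law of the path $(X_t-b_Mte_1)$ converges in total variation to the law of the position
path of the marked process.
\end{lemma}

The proof is in Appendix~\ref{s:A}. We use the lemma as follows. Suppose that $\K_0$ and $\K_1$
are such that, for $M$ large, all the embedded processes belong to $\X(K_0)$ and have
$f(0,y)=f_j$. Choose $n'$ with $e^{-n'\Delta/4}\le1/16$. Suppose also that the laws of the
positions of the two marked processes at the times $k\Delta$, $k\le n+n'$, are within $1/8$ in
total variation. Under $\P^{u_0}$, the last $n+1$ of these observations of an embedded process
are within $1/16$ of a stationary sample. Moreover, the shift $b_Mte_1$ is the same for both
priors. For large $M$, the two mixed laws of the stationary sample are therefore within $1/2$,
and
\begin{equation}\label{eq:LB}
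 \text{the minimax risk is at least }|f_1-f_0|/4,\text{ for every }n .
\end{equation}

Both constructions use the same small jumps and the same clocks. Let $\nn_1$ be a smooth even
probability density supported in the unit ball, and $\nn(w)=\Delta^{-d/2}\nn_1(w/\sqrt\Delta)$.
For $\theta\in\T$ and $j\in\{0,1\}$, put
\[
 \lambda_j(\theta)=\frac{1+j\cos2\pi\theta}{\Delta},\qquad
 \Lambda_j(\theta,t)=\int_0^t\lambda_j\Big(\theta+\frac{t'}\Delta\Big)\dd t',\qquad
 G_j(q,t)=\int_\T e^{-q\Lambda_j(\theta,t)}\,\dd\theta .
\]
The two clocks agree over a full period:
\begin{equation}\label{eq:per}
 \Lambda_j(\theta,\Delta)=1\quad\text{for all $\theta$ and $j$.}
\end{equation}
They differ within a period. Indeed, $\Lambda_1(\cdot,t)$ has mean $t/\Delta=\Lambda_0(\cdot,t)$
and is not constant for $0<t<\Delta$. The functions $G_j$ depend only on $q$ and $t/\Delta$. By
Jensen's inequality and compactness, for $q$ in a fixed compact subset of $(0,2]$,
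\begin{equation}\label{eq:jen}
 e^{-2}\le G_0\le G_1\le1\ \text{ for }t\le\Delta,\qquad
 G_1-G_0\ge c_1\ \text{ for }\tfrac14\le t/\Delta\le\tfrac34 .
\end{equation}
To bound drifts we use Fej\'er's lemma: for $\phi\in L^1(E)$, as $\omega\to\infty$,
\begin{equation}\label{eq:fej}
 \int\phi(w)h(\omega w_1)\,\dd w\to\int\phi\,\int_\T h,
\end{equation}
uniformly over all $1$-periodic $h$ with $|h|\le1$. Finally, fix a smooth $\varphi\ge0$ which
is supported in $B_{r/2}(0)$ and equals $1-|z|^2$ near the origin.

\subsection{The lower bound $\Delta^{\alpha_\vee/(\alpha_\vee+2)}$}\label{s:54}

In this construction a large jump may be followed by one small jump. The sample cannot reveal
how often this happens before the next observation. Put
\[
 \eta=\Delta^{1/(\alpha_\vee+2)},\qquad A(z)=\eps\,\varphi((z-y)/\eta),\qquad
 \gamma_j=\frac1{1-e^{-\Delta}}\int_0^\Delta G_j(1,t)e^{-t}\,\dd t .
\]
By \eqref{eq:jen}, $\gamma_j\ge e^{-2}$ and $\gamma_1-\gamma_0\ge c_1$. Define
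\[
 m_j=m+\gamma_j^{-1}(A-A*\nn),\qquad p_j=A/(\gamma_jm_j).
\]
Since $\nn$ is even, Taylor's formula gives
$\|\nabla^l(A-A*\nn)\|_\infty\le C_l\,\eps\Delta\eta^{-2-l}=C_l\,\eps\eta^{\alpha_\vee-l}$ for
every $l\ge0$. So, for small $\eps$, the function $m_j\ge m/2$ is a probability density with
$\|m_j\|_{\alpha_\vee}\le C$ on $Q$, and $p_j\le1/2$. As $\sqrt\Delta/\eta\to0$, we have
$(A-A*\nn)(y)=\eps\eta^{-2}\int|w|^2\nn(w)\,\dd w$ for small $\Delta$. Hence
\begin{equation}\label{eq:sep1}
 |m_1(y)-m_0(y)|\ge c_1\,\eps\,\Delta^{\alpha_\vee/(\alpha_\vee+2)} .
\end{equation}
Let
\[
 \K_j(u,\zeta;z,\zeta')=m_j(z)
 +2\cdot\one\{\zeta_1<p_j(u)\}\,\lambda_j(\zeta_2)\,\nn(z-u)\,\one\{\zeta_1'\ge1/2\}.
\]
This satisfies (i)--(iii) of Section~\ref{s:53}. We call the jumps due to the first term
\emph{resets}; they form a Poisson process of rate one. A state is \emph{active} if
$\zeta_1<p_j(u)$, and \emph{passive} otherwise. Only active states make small jumps, and these
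lead to passive states.

\emph{The sampled positions have the same law for $j=0$ and $j=1$.} Consider position and
activity at the end of an interval of length $\Delta$. Suppose first that there is no reset in
the interval. Then a passive state does not move. By \eqref{eq:per}, an active state stays
active with probability $e^{-1}$, whatever its phase; otherwise it is displaced according to
$\nn$ and is passive. Suppose next that there is a reset. Then only the last one matters. It
lands in an active state with density $m_jp_j=A/\gamma_j$ and with a uniform phase. Its age at
the end of the interval has density $e^{-t}/(1-e^{-\Delta})$, so the state is still active with
probability $\gamma_j$. The final state is thus active with density $A$, and passive with
density
\[
 m_j-\gamma_j^{-1}A+(1-\gamma_j)\gamma_j^{-1}A*\nn=m-A*\nn .
\]
Hence the sampled pair of position and activity is a Markov chain whose transition kernel does
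not depend on $j$.

\emph{The embedded processes belong to $\X(K_0)$.} Let $\sqrt\Delta<r_*$. On
$U\times B_{2r}(y)$ we have $f(u,w)=m_j(u+w)$, which gives the H\"older bounds and
$f(0,y)=m_j(y)$. Assumption~\ref{a:loc}(ii) only involves the resets. For $\bar F$ we take the
density $Ce^{-|w|}+4\Delta^{-1}\nn(w)$, whose second moment is bounded uniformly in $\Delta$.
By \eqref{eq:fej} and $\int w\,\nn(w)\,\dd w=0$, the contribution of the small jumps to $b$
tends to zero uniformly as $M\to\infty$.

It remains to compute $\mu$ on $U$. The small jumps and the difference $m_j-m$ are confined to
$U'$, and the motion between jumps is in the direction $e_1$. So the process reaches $U$ only
by a reset into $\{z_1<r\}$ followed by this motion. For $u\in U$, therefore,
\[
 \mu'(u)=\int_0^\infty e^{-t}\,(m+b_M\partial_1m)(u-b_Mte_1)\,\dd t=m(u).
\]
None of these bounds depends on $\Delta$ or $n$, once $M$ is large. The lower bound now follows
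from \eqref{eq:LB} and \eqref{eq:sep1}. \qed

\subsection{The lower bound $\Delta^{\alpha_\wedge/2}$}\label{s:55}

Here the small jumps come before the large one and damp an oscillation of $f$ by an unknown
factor. Let $\DD=[-2r,2r)^d$, regarded as a torus, and let $\nn^{\DD}$ be the periodisation of
$\nn$. For small $\Delta$, choose $\omega\in(\pi/2r)\mathbb Z$ with $1\le\omega\sqrt\Delta\le2$.
Put
\[
 q=1-\int\cos(\omega w_1)\,\nn(w)\,\dd w\in[c_1,2],\qquad
 \gamma_j=\frac1\Delta\int_0^\Delta G_j(q,t)\,\dd t .
\]
Again $\gamma_j\ge e^{-2}$ and $\gamma_1-\gamma_0\ge c_1$. Let $\iota=0$ if
$\alpha_1\le\alpha_2$, and $\iota=1$ otherwise. Define
\begin{gather*}
 \Theta(u,z)=\one_\DD(u)\cos\big(\omega(u_1-\iota(z_1-y_1))\big)
 \big\{\varphi(z-y)-\varphi(z-y-4re_1)\big\},\\
 k_j(u,z)=m(z)+\eps\gamma_j^{-1}\Delta^{\alpha_\wedge/2}\,\Theta(u,z).
\end{gather*}
Since $4r\omega\in2\pi\mathbb Z$, the function $\Theta$ has integral zero in each of its two
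variables. It vanishes for $z\in\DD$. Thus $k_j(u,\cdot)$ is a probability density which is
constant on $\DD$. Moreover,
\begin{equation}\label{eq:sep2}
 |k_1(0,y)-k_0(0,y)|\ge c_1\,\eps\,\Delta^{\alpha_\wedge/2}.
\end{equation}

Consider first an \emph{ideal} marked process, in which the type plays no role. It is reset at
rate one; the new position has density $k_j(u,\cdot)$ and the new phase is uniform. While in
$\DD$, it also makes jumps with law $\nn$ on the torus, at rate $\lambda_j(\zeta_2)$. These
jumps leave the phase unchanged.

\emph{The sampled positions of the ideal process have the same law for $j=0$ and $j=1$.}
Suppose that, at a sampling time, the position is $u$ and the phase is uniform and independent
of the positions sampled so far. We distinguish three cases for the next interval.

If there is no reset, then by \eqref{eq:per} the law of the displacement depends neither on $j$
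nor on the phase. The phase returns to its initial value.

If there is exactly one reset, then its time $t$ is uniform on $[0,\Delta]$. The walk on the
torus up to time $t$ multiplies the mean of $\Theta(\cdot,z)$ by $G_j(q,t)$. Averaged over $t$,
the landing density is therefore $m+\eps\Delta^{\alpha_\wedge/2}\Theta(u,\cdot)$, for both $j$.

If there are several resets, then the law of the position just before the last one is a
multiple of Lebesgue measure on $\DD$. The last landing density is therefore $m$.

After the last reset, a position outside $\DD$ does not move, and a uniform position in $\DD$
remains uniform whatever the phase. In all three cases, the law of the next sampled position
does not depend on $j$, and the phase is again uniform and independent of the sampled
positions. The claim follows by induction.

To obtain a kernel with a density, let $\varkappa$ be an even continuous probability density on
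$\T$, and put
\[
 \K_j(u,\zeta;z,\zeta')=k_j(u,z)+\one_\DD(u)\one_\DD(z)\,\nn^\DD(z-u)\,
 \frac{\lambda_j(\zeta_2)+\lambda_j(\zeta_2')}2\,\varkappa(\zeta_2'-\zeta_2).
\]
This satisfies (i)--(iii) of Section~\ref{s:53}. Let $\varkappa$ concentrate at zero. As
$\lambda_j$ is continuous, the joint density of the jump times and positions on a finite time
interval converges pointwise to that of the ideal process. By Scheff\'e's lemma, we can fix
$\varkappa$ such that the two laws of the first $n+n'+1$ sampled positions are within $1/8$.

\emph{The embedded processes belong to $\X(K_0)$.} On $U\times B_{2r}(y)$ we have
$f(u,w)=k_j(u,u+w)$. The cosine is a function of $u$ alone if $\iota=0$, and of $w$ alone if
$\iota=1$. So it oscillates only in a variable of smoothness $\alpha_\wedge$, with frequency at
most $2/\sqrt\Delta$ and amplitude $O(\Delta^{\alpha_\wedge/2})$. This gives the H\"older
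bounds. The jumps on the torus do not land in $U'$, and those from $U$ do not wrap around. For
$\bar F$ we take the density $Ce^{-|w|}+2\Delta^{-1}\nn(w)\varkappa(\omega_2w_1)$. By
\eqref{eq:fej}, its second moment and the drift on $U\cup U'$ are bounded, independently of
$\Delta$ and $\varkappa$, once $M$ is large.

Finally, $m$ is invariant. Indeed, the intensity of the jumps on the torus is symmetric in
$(u,z)$, and $m$ is constant on $\DD$; so these jumps do not contribute to the forward equation
at $m$. The resets contribute $(m+b_M\partial_1m)-m$, and the motion between the jumps
contributes $-b_M\partial_1m$.

The lower bound follows from \eqref{eq:LB} and \eqref{eq:sep2}. This completes the proof of
Theorem~\ref{t:mm}. \qed

%=====================================================================
\appendix
\section{Proofs of Lemmata~\ref{l:bar} and~\ref{l:hide}}\label{s:A}

\begin{proof}[Proof of Lemma~\ref{l:bar}]
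Define
\[
 \Psi_1(u)=\exp\Big(-\sqrt{1+|u-z_0|^2/\rho^2}\Big),\qquad
 Jh(u)=\frac{\rho^2}{2eK}\int_{\rho<|w|\le r_*}h(u+w)\,\bar F(\dd w),
\]
and $\Psi_0=\sum_{j\ge0}J^j\Psi_1$. The operator $J$ is a convolution with a measure of mass at
most $1/2$. Hence $\Psi_0$ inherits the following properties from $\Psi_1$:
\[
 \int\Psi_0\le C\rho^d,\qquad|\nabla^j\Psi_0|\le C\rho^{-j}\Psi_0\ \ (j\le2),\qquad
 \Psi_0(u+w)\le e\,\Psi_0(u)\ \ (|w|\le\rho).
\]
Moreover, $J\Psi_0\le\Psi_0$, and $\Psi_0\ge e^{-2}$ on $B_\rho(z_0)$.

Next we bound the tail of $\Psi_0$. Put $\lambda=(2/r_*)\log(r_*/\rho)$, so that
$\lambda\rho\le1$. The function $t\mapsto\rho^2t^{-2}e^{\lambda t}$ is convex. It is at most
$e$ at $t=\rho$ and equals one at $t=r_*$. So $\rho^2e^{\lambda|w|}\le e|w|^2$ for
$\rho<|w|\le r_*$, and $J$ maps $e^{-\lambda|\cdot-z_0|}$ to a function at most half as large.
As $\Psi_1\le e^{-\lambda|\cdot-z_0|}$, we obtain $\Psi_0\le2e^{-\lambda|\cdot-z_0|}$. Outside
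$B_{r/2}(x+y)$ we have $|u-z_0|\ge3r/8$. By the choice of $r_*$, it follows that
$\Psi_0\le C\rho^{d+2}$ there.

Let $\Psi$ be the product of $\Psi_0$ and a fixed smooth cut-off which equals one on
$B_{r/2}(x+y)$ and vanishes outside $B_{3r/4}(x+y)$. Then $\Psi\le\Psi_0\le\Psi+C\rho^{d+2}$.

Suppose that $h\in\mathcal C^2$ vanishes outside $B_{3r/4}(x+y)$ and satisfies
$|\nabla^jh|\le L\rho^{2-j}\Psi_0$ for $j\le2$. We claim that
\begin{equation}\label{eq:Ah}
 |\A h|\le CL(\Psi+\rho^{d+2})\quad\text{on }E .
\end{equation}
Let $u\in U'$. The drift and diffusion terms are at most $CL\Psi_0(u)$. By Taylor's formula, so
is the integral over $|w|\le\rho$. The same bound holds for the terms with $h(u)$ and
$\nabla h(u)$ in the integral over $|w|>\rho$, because $\bar F(|w|>\rho)\le K/\rho^2$ and
$\int_{\rho<|w|\le1}|w|\bar F(\dd w)\le K/\rho$. The integral of $|h(u+w)|$ over
$\rho<|w|\le r_*$ is at most $2eKL\,J\Psi_0(u)\le CL\Psi_0(u)$. By Assumption~\ref{a:loc}(ii),
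its integral over $|w|>r_*$ is at most $K\int|h|\le CL\rho^{d+2}$. For $u\notin U'$, only this
last term is present. This proves \eqref{eq:Ah}.

We apply \eqref{eq:Ah} first to $h=\Psi$, with $L=C\rho^{-2}$. Dynkin's formula and Gronwall's
lemma give $P_t\Psi\le C(\Psi+\rho^{d+2})$ for $t\le\rho^2$. A function $h$ as in the lemma
satisfies the hypothesis of \eqref{eq:Ah} with $L=C\|\nabla^2h\|_\infty$. The assertion follows
from $P_th-h=\int_0^tP_{t'}\A h\,\dd t'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hide}]
Let the time interval be $[0,T']$. The path $\tilde X_t=X_t-b_Mte_1$ is piecewise constant. It
is described by its jump times $t^1<\dots<t^l$ and its successive values
$z^0=u_0,z^1,\dots,z^l$. Given the frequencies, these have the density
\begin{equation}\label{eq:dens}
 \prod_{i=1}^l\tilde f\big(z^{i-1}+b_Mt^ie_1,\,z^i+b_Mt^ie_1\big)\,
 \exp\Big(-\int_0^{T'}\dd t\int\tilde f(\tilde X_t+b_Mte_1,z)\,\dd z\Big).
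\end{equation}
For fixed arguments, this is bounded uniformly in large $M$ and in the frequencies. We make
three observations.

First, $b_M\to0$ and, uniformly for $t\le T'$,
\[
 \zeta(z+b_Mte_1)=\zeta(z)+(0,t/\Delta)+O(1/M).
\]

Second, for any choice of the frequencies, the image of $m(z)\,\dd z$ under
$z\mapsto(z,\zeta(z))$ converges weakly to $m(z)\,\dd z\,\dd\zeta'$. This follows from the
Riemann--Lebesgue lemma, because $|n_1\omega_1+n_2\omega_2|\to\infty$ for all integers
$(n_1,n_2)\ne(0,0)$. Now $\K/m$ is bounded and has the continuity property (ii). Hence, if
$(u^M,\zeta^M)\to(u,\zeta)$ and $(u,\zeta_1)\notin\mathcal N$, then
\[
 \int\K\big(u^M,\zeta^M;z,\zeta(z)\big)\,\dd z\to\iint\K(u,\zeta;z,\zeta')\,\dd z\,\dd\zeta'.
\]

Third, for almost every $(z^1,\dots,z^l)$ the first coordinates $z^1_1,\dots,z^l_1$ are
linearly independent over the rationals. The frequencies are independent and uniform on
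intervals of length $M$. So every non-trivial Fourier coefficient of the law of
$(\zeta(z^1),\dots,\zeta(z^l))$ tends to zero. This vector thus converges in law to a uniform
vector $(\zeta^1,\dots,\zeta^l)$ on $\T^{2l}$.

Fix such $z^i$, for which also $(z^i,\zeta_1)\notin\mathcal N$ for almost every $\zeta_1$. By
(iii), the mark of $z^0$ does not matter. Suppose that $\zeta(z^i)\to\zeta^i$ with
$(z^i,\zeta^i_1)\notin\mathcal N$. By the first two observations, \eqref{eq:dens} then
converges to the density of the marked path which, between its $i$-th and its next jump, has
position $z^i$ and mark $\zeta^i+(0,t/\Delta)$. By the third observation and the extended
continuous mapping theorem, the mean of \eqref{eq:dens} over the frequencies converges to the
integral of that density over $\zeta^1,\dots,\zeta^l$. This integral is the density of the
position path of the marked process. Scheff\'e's lemma completes the proof.
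\end{proof}

%=====================================================================
\end{document}
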